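\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tn}{\widetilde{n}}
\newcommand{\ty}{\widetilde{y}}

\begin{document}

\title{\bf Elementary analysis of sparse MIMO radar}
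\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dorsch \& Rauhut on the
restricted isometry property (RIP) of the MIMO radar measurement matrix, with
the same dependence on all parameters. The known proof rests on the bound for
suprema of chaos processes of Krahmer, Mendelson \& Rauhut. We replace that
bound by an inequality about two matrices: after taking a logarithm, the
process which defines the restricted isometry constant has subgaussian
increments in the spectral norm. This follows from the Laplace transform of a
single Gaussian quadratic form, and a union bound along a sequence of nets then
gives the RIP. In an independent section we also give short proofs of the two
nonuniform recovery theorems of Dorsch \& Rauhut for balanced support sets.
\end{abstract}

\section{Introduction}

A multiple-input multiple-output (MIMO) radar probes a scene with several
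waveforms and listens with several antennas. Once angle, delay and Doppler
shift are discretized, the echoes are a linear image of the vector of target
reflectivities. This vector is usually sparse, so compressed sensing applies.
For random waveforms and randomly placed targets, recovery guarantees were
obtained by Strohmer \& Friedlander \cite{SF}. Dorsch \& Rauhut \cite{DR} then
determined, up to logarithmic factors, how many samples are needed for the
restricted isometry property (RIP), which gives recovery of all sparse scenes
at once. Their RIP estimate is the main subject of this paper.

The obstacle in such estimates is that the restricted isometry constant is a
supremum of quadratic forms in the waveforms. Increments of quadratic forms
have exponential tails, and chaining them directly leads to a sample count of
order $s^{3/2}$ in the sparsity $s$ \cite{RRT,PRT}. Krahmer, Mendelson \&
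Rauhut \cite{KMR} reached linear scaling with a general theorem on chaos
processes. They decouple the supremum, chain the resulting bilinear process
conditionally on each of its two arguments, and solve a self-bounding
inequality for the moments of an auxiliary supremum. The proof in \cite{DR}
quotes this theorem in the sharpened form of Dirksen \cite{Di}. It then bounds
an entropy integral, with the help of the noncommutative Khintchine inequality.

We show that the obstacle disappears after a change of variable. For a standard
complex Gaussian vector $g$ and matrices $V$ with $\|V\|_F\le1$, the process
\[
 Z(V)=\log\Big(1+\tfrac12\big(\|Vg\|_2^2-\|V\|_F^2\big)\Big)
\]
has subgaussian increments in the spectral norm (Lemma~\ref{lem:key}). It can
therefore be handled by the most basic form of chaining. No chaos theorem,
decoupling, self-bounding argument or matrix concentration inequality is
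needed.

We have not found Lemma~\ref{lem:key} in the literature. Its closest relative
is the matrix deviation inequality of Schechtman \cite{Sch} and of Liaw,
Mehrabian, Plan \& Vershynin \cite{LMPV}, where a square root produces
subgaussian increments for matrices with independent rows; see \cite{PV} for
independent columns. From \cite{KMR,DR} we retain the reformulation of the
measurements as $Vg$, and the construction of nets by Maurey's empirical method
\cite{Pi}, which Rudelson \& Vershynin \cite{RV} brought to the RIP.

\subsection{The MIMO radar model}

We use the discrete model of \cite{DR}, with the antenna spacings and grid
widths chosen there already substituted. There are $N_T$ transmitters, $N_R$
receivers and $N_t$ samples per receiver. The transmitted signals
$s_1,\dots,s_{N_T}\in\CC^{N_t}$ are independent standard complex Gaussian
vectors. A target is described by a triple $\Theta=(\beta,\tau,f)$ of angle,
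delay and Doppler parameters in the grid
\[
 \cG=\ZZ_{N_TN_R}\times\ZZ_{N_t}\times\ZZ_{N_t},\qquad N=|\cG|=N_TN_RN_t^2 .
\]
Let $[T_\tau z]_k=z_{k-\tau}$ and $[M_fz]_k=e^{2\pi\imath f(k-1)/N_t}z_k$ be
the cyclic shifts and the modulations on $\CC^{N_t}$. The column $A_\Theta$ of
the measurement matrix $A\in\CC^{N_RN_t\times N}$ consists of the blocks
\begin{equation}\label{eq:columns}
 A_\Theta^j=e^{2\pi\imath\beta(j-1)/N_R}\sum_{k=1}^{N_T}
 e^{2\pi\imath\beta(k-1)/(N_TN_R)}M_fT_\tau s_k,\qquad j=1,\dots,N_R .
\end{equation}
A target scene $x\in\CC^N$ produces the measurements $y=Ax+n$, where $n$ is
noise. A tilde always denotes division by $\sqrt{N_TN_RN_t}$, as in
$\tA=A/\sqrt{N_TN_RN_t}$.

\subsection{The RIP result}

For $1\le s\le N$, the restricted isometry constant of $\tA$ is
\[
 \delta_s=\sup\big\{\,\big|\|\tA x\|_2^2-1\big| \;:\; x\text{ is $s$-sparse},\
 \|x\|_2=1\big\}.
\]

\begin{theorem}[\cite{DR}]\label{thm:rip}
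There is an absolute constant $C$ such that, if $\delta,\varepsilon\in(0,1)$
and
\begin{equation}\label{eq:ripcond}
 N_t\ge C\,\frac{s}{\delta^2}
 \max\big\{\log^2(eN)\log^2(2s),\ \log(1/\varepsilon)\big\},
\end{equation}
then $\delta_s<\delta$ with probability at least $1-\varepsilon$.
\end{theorem}

\begin{remark}
In \cite{DR} the condition is written with $\log s$ in place of $\log(2s)$,
which is equivalent for $s\ge2$. For $s=1$ it has to be read as above: if
$N_R=1$, then $A$ contains $N_T$ independent Gaussian columns, so a condition
independent of $N$ cannot suffice. It is also noted in \cite{DR} that the
theorem holds for Rademacher and Steinhaus signals. Our proof covers these as
well, see Appendix~\ref{app:signs}.
\end{remark}

\subsection{Nonuniform recovery for balanced support sets}

The residue of $\beta$ modulo $N_R$ splits $\cG$ into $N_R$ \emph{angle
classes}. As in \cite{DR}, a set $S\subset\cG$ is \emph{$\eta$-balanced} if its
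largest intersection with an angle class has $\eta|S|/N_R$ elements.

For the next two theorems, fix an $\eta$-balanced set $S$ of size $s\ge1$. The
magnitudes of the entries of $x$ are fixed. The phases $\omega=\sgn(x_S)$ form
a Steinhaus sequence (independent and uniform on the unit circle), independent
of the signals. We assume $N\ge2$, $\varepsilon\in(0,1)$ and
\begin{equation}\label{eq:nucond}
 N_RN_t\ge C\eta s\log^3(N/\varepsilon)
\end{equation}
with a sufficiently large absolute constant $C$.

\begin{theorem}[\cite{DR}]\label{thm:lasso}
Let $n$ have independent mean-zero complex Gaussian entries of variance
$\sigma^2>0$, independent of the signals and phases, and put
$\mu=\widetilde\sigma\sqrt{2\log N}$. Suppose that $x$ has support $S$ and
$|x_\Theta|>8\mu$ for all $\Theta\in S$. Then, with probability at least
$1-\varepsilon-N^{-2}$,
\begin{enumerate}
\item[(a)] the LASSO functional $\frac12\|Az-y\|_2^2+\lambda\|z\|_1$ with
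$\lambda=2\sigma\sqrt{2N_TN_RN_t\log N}$ has a unique minimizer, and its
support is $S$;
\item[(b)] the minimizer $z^\#$ of $\|A_Sz-y\|_2$ satisfies
$\|z^\#-x_S\|_2\le2\mu\sqrt s$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{DR}]\label{thm:bp}
Suppose that $S$ carries $s$ largest entries of $x$ in magnitude and that
$\|n\|_2\le\varrho$. Then, with probability at least $1-\varepsilon$, every
minimizer $x^\#$ of $\|z\|_1$ subject to $\|Az-y\|_2\le\varrho$ satisfies
\[
 \|x^\#-x\|_2\lesssim\|x_{S^c}\|_1+\frac{\varrho\sqrt s}{\sqrt{N_TN_RN_t}} .
\]
\end{theorem}

Both results depend on the conditioning of a fixed column submatrix. In
\cite{DR} this is obtained from a matrix Bernstein inequality, decoupling and a
Khintchine inequality for matrix chaos. We use Wick's formula instead, followed
by the count of cycles that Pfander \& Rauhut \cite{PR} devised for a Gabor
system with one Steinhaus window.

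\subsection*{Outline}
Section~\ref{sec:rip} contains the complete proof of Theorem~\ref{thm:rip}.
Section~\ref{sec:nonuniform} proves Theorems~\ref{thm:lasso} and~\ref{thm:bp};
from Section~\ref{sec:rip} it needs only the formulas of
Section~\ref{sec:reform}. The appendix treats signals of constant modulus and
states two standard Gaussian facts used in Section~\ref{sec:nonuniform}.

\subsection*{Notation}
The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For
Hermitian matrices, $\preceq$ is the semidefinite order and $\lambda_i(\cdot)$
is the $i$th largest eigenvalue. A subscript $S$ selects the entries of a
vector, or the columns of a matrix, indexed by $S$. The symbol $\lesssim$ hides
an absolute constant.

\section{Uniform recovery: the RIP}\label{sec:rip}

\subsection{Reformulation in terms of the signal vector}\label{sec:reform}

Stack the signals into one standard complex Gaussian vector
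$g\in\CC^{N_TN_t}$, and introduce the unit vectors
\[
 a_\beta=N_R^{-1/2}\big(e^{2\pi\imath\beta j/N_R}\big)_{j=0}^{N_R-1},\qquad
 b_\beta=N_T^{-1/2}\big(e^{2\pi\imath\beta k/(N_TN_R)}\big)_{k=0}^{N_T-1}.
\]
Then \eqref{eq:columns} reads
\begin{equation}\label{eq:V}
 \tA_\Theta=V_\Theta g,\qquad
 V_\Theta=N_t^{-1/2}\,(a_\beta b_\beta^T)\otimes M_fT_\tau,\qquad
 \|V_\Theta\|=N_t^{-1/2}.
\end{equation}
Vectors $a_\beta$ from different angle classes are orthogonal. Within one
class, $a_\beta$ is constant and the $b_\beta$ are orthonormal. The matrices
$N_t^{-1/2}M_fT_\tau$ are orthonormal in the Frobenius inner product, and hence
so are the $V_\Theta$. With $V_x=\sum_\Theta x_\Theta V_\Theta$ we obtain
\begin{equation}\label{eq:Q}
 \|V_x\|_F=\|x\|_2,\qquad \|\tA x\|_2^2-\|x\|_2^2=Q(V_x),\qquad
 \text{where } Q(V):=\|Vg\|_2^2-\|V\|_F^2 .
\end{equation}

\subsection{Subgaussian increments}

If $\|V\|_F\le1$, then $Q(V)\ge-1$, so $Z(V)=\log(1+Q(V)/2)$ is well defined.
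Note that $Z(0)=0$.

\begin{lemma}\label{lem:key}
Let $V,W$ be any matrices with $\|V\|_F,\|W\|_F\le1$ and $\|V-W\|\le u$, where
$u>0$. Then
\[
 \PP\big(Z(V)-Z(W)>t\big)\le\exp\Big(-\frac{t^2}{16u^2}\Big)
 \qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Put
\[
 \alpha=e^t-1,\qquad \kappa=(1+1/\alpha)u^2,\qquad
 D=V^*V-W^*W,\qquad B=D-\alpha W^*W .
\]
If $Z(V)-Z(W)>t$, then
$Q(V)-Q(W)>\alpha(2+Q(W))\ge\alpha(1+\|Wg\|_2^2)$, and so
\begin{equation}\label{eq:event}
 g^*Bg>\tr D+\alpha .
\end{equation}
We use three properties of these matrices:
\begin{equation}\label{eq:three}
 B\preceq D,\qquad B\preceq\kappa\,\Id,\qquad \|D\|_F\le2u .
\end{equation}
The first is clear. The second follows from
$\|Vz\|_2^2\le(1+\alpha)\|Wz\|_2^2+(1+1/\alpha)\|(V-W)z\|_2^2$, and the third
from $D=V^*(V-W)+(V-W)^*W$.

Let $\gamma=1/(8\kappa)$. Eigenvalues are monotone in the semidefinite order,
so $\gamma\lambda_i(B)\le\min\{\gamma\lambda_i(D),\frac12\}$. In an eigenbasis
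of $B$, the squared moduli of the coordinates of $g$ are independent
exponential variables of mean one. Since
$-\log(1-\min\{y,\frac12\})\le y+y^2$ for every real $y$, we get
\[
 \EE\, e^{\gamma g^*Bg}=\prod_i\frac1{1-\gamma\lambda_i(B)}
 \le\exp\big(\gamma\tr D+\gamma^2\|D\|_F^2\big).
\]
Moreover $\gamma\|D\|_F^2\le4\gamma u^2\le\alpha/2$. By Markov's inequality,
\eqref{eq:event} has probability at most $e^{-\gamma\alpha/2}$, and
\[
 \frac{\gamma\alpha}2=\frac{\alpha^2}{16(1+\alpha)u^2}
 =\frac{(2\sinh(t/2))^2}{16u^2}\ge\frac{t^2}{16u^2}. \qedhere
\]
\end{proof}

The purpose of the logarithm is to produce the term $-\alpha W^*W$. The top
eigenvalue of $D$ can be linear in $u$, which causes the exponential tail of
$Q(V)-Q(W)$. The top eigenvalue of $B$ is at most $\kappa$, which is quadratic
in $u$.

\subsection{Nets in the spectral norm}

Set
\[
 \cA=\{V_x: x\text{ is $s$-sparse},\ \|x\|_2\le1\},\qquad
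 r=\sqrt{2s/N_t},\qquad L=\lceil\log(81N)\rceil .
\]
These vectors $x$ satisfy $\|\re x\|_1+\|\im x\|_1\le\sqrt{2s}$. Hence
$\cA\subset\conv\cU$, where $\cU$ consists of the $4N$ matrices
$\pm\sqrt{2s}\,V_\Theta$ and $\pm\imath\sqrt{2s}\,V_\Theta$, each of norm $r$.

\begin{lemma}\label{lem:nets}
For every integer $j\ge1$ there is a set $\cN_j\subset\cA$ with
$\log|\cN_j|\le4^{j+3}L^2$ such that each element of $\cA$ is within spectral
distance $2^{-j}r$ of $\cN_j$.
\end{lemma}

\begin{proof}
Let $k=4^{j+3}L$. For fixed $U_1,\dots,U_k\in\cU$ and independent random signs
$\epsilon_i$, put $R=\sum_i\epsilon_iU_i$. We expand $\EE\tr(R^*R)^L$, as in
\cite{TJ}. Each product of $2L$ matrices has trace at most $Nr^{2L}$ in
modulus, because its order is $N_TN_t\le N$. It survives the expectation only
if its indices can be matched in equal pairs, which leaves at most
$(2L-1)!!\,k^L\le(Lk)^L$ terms. Thus
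\[
 \EE\|R\|\le\big(\EE\tr(R^*R)^L\big)^{1/(2L)}
 \le N^{1/(2L)}r\sqrt{Lk}\le2r\sqrt{Lk}.
\]
Given $V\in\cA$, draw $U_1,U_1',\dots,U_k,U_k'$ independently from a
distribution on $\cU$ with mean $V$. By Jensen's inequality and the symmetry of
$U_i'-U_i$,
\[
 \EE\Big\|V-\frac1k\sum_iU_i\Big\|
 \le\frac1k\,\EE\Big\|\sum_i\epsilon_i(U_i'-U_i)\Big\|
 \le4r\sqrt{L/k}=2^{-j-1}r .
\]
So $\cA$ is covered by the closed balls of radius $2^{-j-1}r$ around the at
most $(4N)^k\le e^{kL}$ averages of $k$ elements of $\cU$. Choose one point of
$\cA$ in each ball that meets $\cA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rip}}

For each support of size $s$, choose a Euclidean $1/4$-net of the unit vectors
supported on it. By the usual comparison of volumes, $9^{2s}$ points suffice
\cite[Prop.~C.3]{FR}. The union $F$ of these nets has at most
$(81N)^s\le e^{sL}$ elements. For a Hermitian matrix $H$ and unit vectors with
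$\|x-z\|_2\le1/4$ we have $|x^*Hx-z^*Hz|\le\|H\|/2$. Applying this to
$H=\tA_S^*\tA_S-\Id$ for all $|S|=s$ and using \eqref{eq:Q}, we find
\begin{equation}\label{eq:finite}
 \delta_s\le2\max_{x\in F}|Q(V_x)| .
\end{equation}

Let $J=\lceil\log_4(2s)\rceil$ and consider the following subsets of $\cA$:
\[
 \cT_0=\{0\},\qquad \cT_j=\cN_j\quad(0<j<J),\qquad \cT_J=\{V_x:x\in F\}.
\]
For $1\le j\le J$ we have $\log|\cT_j|\le64\cdot4^jL^2$, and to each
$V\in\cT_j$ we can assign a parent $W\in\cT_{j-1}$ with
$\|V-W\|\le2^{1-j}r$. Put
\[
 t_j=8r\big(9L+2^{-j}\sqrt{\log(1/\varepsilon)}\big).
\]
By Lemma~\ref{lem:key}, each such pair satisfies
\[
 \PP\big(|Z(V)-Z(W)|>t_j\big)\le2\varepsilon\exp(-81\cdot4^jL^2).
\]
The sum of these probabilities over all pairs on all levels is at most
$2\varepsilon\sum_{j\ge1}\exp(-17\cdot4^j)\le\varepsilon$. Outside the
exceptional event, following parents from $V_x$ down to $0$ gives
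\[
 |Z(V_x)|\le\sum_{j=1}^Jt_j\le8r\big(9LJ+\sqrt{\log(1/\varepsilon)}\big)
 <\frac\delta8\qquad\text{for all }x\in F,
\]
where the last inequality is \eqref{eq:ripcond} with $C$ large enough. Hence
$|Q(V_x)|=2|e^{Z(V_x)}-1|<\delta/2$ on $F$, and \eqref{eq:finite} yields
$\delta_s<\delta$. \qed

\section{Nonuniform recovery}\label{sec:nonuniform}

The signals enter only through the following estimate, which we prove in
Section~\ref{sec:wick}.

\begin{proposition}\label{prop:gram}
If a nonempty set $S\subset\cG$ has at most $k$ elements in each angle class,
then
\[
 \PP\big(\|\tA_S^*\tA_S-\Id\|\ge\delta\big)
 \le3|S|\exp\Big(-\frac\delta2\sqrt{N_t/k}\Big),\qquad \delta\in(0,1).
\]
\end{proposition}

Assume \eqref{eq:nucond}, and let $\delta=c/\sqrt{\log(N/\varepsilon)}\le1/16$
with a small absolute constant $c$. Apply the proposition to all the sets
$S\cup\{\Theta\}$, $\Theta\in\cG$, with $k=2\eta s/N_R$. The total failure
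probability is at most $3N^2(\varepsilon/N)^{c\sqrt{C/8}}\le\varepsilon/2$ if
$C$ is large in terms of $c$. We fix signals outside this exceptional event.
Then $G=\tA_S^*\tA_S$ satisfies
\begin{equation}\label{eq:good}
 \|G-\Id\|\le\delta,\quad \|G^{-1}\|\le\tfrac{16}{15},\qquad\text{and}\qquad
 \|\tA_S^*\tA_\Theta\|_2\le\delta,\quad \|\tA_\Theta\|_2^2\le\tfrac43
 \quad(\Theta\notin S).
\end{equation}
Let $K$ be the $N\times s$ matrix obtained by stacking $G^{-1}-\Id$ and
$\tA_{S^c}^*\tA_SG^{-1}$. Its rows have norm at most $2\delta$. Suppose that
$v\in\CC^S$ has mean zero and is a $50$-Lipschitz function of a real standard
Gaussian vector. Gaussian concentration \eqref{eq:conc}, applied to the real
and imaginary parts of the entries of $Kv$, gives
\begin{equation}\label{eq:K}
 \PP\big(\|Kv\|_\infty>1/4\big)\le4N\exp\big(-(800\,\delta)^{-2}\big)
 \le\varepsilon/2
\end{equation}
if $c$ is small enough. In particular this holds for $v=\omega$. Indeed, we may
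write $\omega_\Theta=e^{2\pi\imath\Phi(\xi_\Theta)}$ with independent standard
normal $\xi_\Theta$ and their distribution function $\Phi$, and this map is
$\sqrt{2\pi}$-Lipschitz.

\subsection{Support recovery via the LASSO: proof of Theorem~\ref{thm:lasso}}

After rescaling, the functional is
$\mathcal J(z)=\frac12\|\tA z-\ty\|_2^2+2\mu\|z\|_1$. Like \cite{DR}, we follow
Cand\`es \& Plan \cite{CP} in constructing its minimizer on $S$. Their explicit
formula relies on a small perturbation leaving the signs of a real vector
unchanged. Complex phases do change, so we determine them by a fixed point
equation.

Put $d=G^{-1}\tA_S^*\tn$, and let $n_0=\tn-\tA_Sd$ be the projection of $\tn$
onto the orthogonal complement of the range of $\tA_S$. By \eqref{eq:good}, the
entries of $d$ and of $\tA_{S^c}^*n_0$ are complex Gaussian with variance at
most $\frac43\widetilde\sigma^2$. Each exceeds $\sqrt2\mu$ in modulus with
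probability at most $N^{-3}$. So, with probability at least $1-N^{-2}$,
\begin{equation}\label{eq:noise}
 \|d\|_\infty\le\sqrt2\mu,\qquad \|\tA_{S^c}^*n_0\|_\infty\le\sqrt2\mu .
\end{equation}
Since $z^\#=x_S+d$, this gives (b).

Define $\phi:\CC^S\to\CC^S$ by
$\phi(z)_\Theta=z_\Theta/\max\{|z_\Theta|,|x_\Theta|/3\}$. This coordinate is
the projection of $3z_\Theta/|x_\Theta|$ onto the unit disc, so its Lipschitz
constant is $3/|x_\Theta|<3/(8\mu)$. The right-hand side of
\[
 v=\phi\big(x_S+d-2\mu G^{-1}v\big)
\]
is therefore a contraction in $v$ with constant $4/5$, and there is a unique
solution $v=v(\omega,\tn)$. By uniqueness it is an odd function of
$(\omega,\tn)$, so $\EE v=0$. Comparing the equations for two values of
$(\omega,\tn)$ shows that
\[
 \|v-v'\|_2\le15\|\omega-\omega'\|_2+4\mu^{-1}\|\tn-\tn'\|_2 .
\]
As $\mu\ge\widetilde\sigma$, the bound \eqref{eq:K} applies. From now on assume
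$\|Kv\|_\infty\le1/4$ and \eqref{eq:noise}. Altogether we have excluded
probability at most $\varepsilon+N^{-2}$.

Let $\hat x_S=x_S+d-2\mu G^{-1}v$ and $\hat x_{S^c}=0$. Since
$\|v\|_\infty\le1$, we have $\|G^{-1}v\|_\infty\le5/4$, and so
$|\hat x_\Theta-x_\Theta|\le4\mu<|x_\Theta|/2$ on $S$. Hence $\hat x$ has
support $S$ and $v=\phi(\hat x_S)=\sgn(\hat x_S)$. The residual
$w=\ty-\tA\hat x=n_0+2\mu\tA_SG^{-1}v$ satisfies
\[
 \tA_S^*w=2\mu\sgn(\hat x_S),\qquad
 \|\tA_{S^c}^*w\|_\infty\le\sqrt2\mu+\mu/2<2\mu .
\]
Consequently, for every $z$,
\[
 \mathcal J(z)-\mathcal J(\hat x)=\tfrac12\|\tA(z-\hat x)\|_2^2
 +\big(2\mu\|z\|_1-\re w^*\tA z\big).
\]
Both terms are nonnegative. The second vanishes only if $z_{S^c}=0$, and then
the first vanishes only if $z=\hat x$. This proves (a). \qed

\subsection{Basis pursuit denoising: proof of Theorem~\ref{thm:bp}}

This is the standard dual certificate argument, cf.\ \cite[Thm.~4.33]{FR}. With
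probability at least $1-\varepsilon$ we have \eqref{eq:good} and
$\|K\omega\|_\infty\le1/4$. Then $q=\tA_SG^{-1}\omega$ satisfies
\[
 \tA_S^*q=\omega,\qquad \|\tA_{S^c}^*q\|_\infty\le1/4,\qquad
 \|q\|_2\le\sqrt{2s}.
\]
Let $h=x^\#-x$, so that $\|\tA h\|_2\le2\widetilde\varrho$. From
\[
 \|x\|_1\ge\|x+h\|_1\ge\|x_S\|_1+\re\omega^*h_S+\|h_{S^c}\|_1-\|x_{S^c}\|_1
\]
and $|\omega^*h_S|\le|q^*\tA h|+\frac14\|h_{S^c}\|_1$ we obtain
$\|h_{S^c}\|_1\lesssim\|x_{S^c}\|_1+\sqrt s\,\widetilde\varrho$. Finally,
\eqref{eq:good} gives
$\|h_S\|_2\lesssim\|\tA_Sh_S\|_2\lesssim\widetilde\varrho+\|h_{S^c}\|_1$. \qed

\subsection{Proof of Proposition~\ref{prop:gram}}\label{sec:wick}

We may assume $k\le N_t$, since otherwise the bound exceeds one. Columns from
different angle classes are orthogonal. By the union bound it therefore
suffices to treat a set $S$ inside one class, with $|S|\le k$.

Let $H=\tA_S^*\tA_S-\Id$ and let $p\ge1$ be an integer. For
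$\Theta_1,\dots,\Theta_{2p}\in S$ and $\Theta_{2p+1}=\Theta_1$, put
\[
 C_i=V_{\Theta_i}^*V_{\Theta_{i+1}}
 =N_t^{-1}\,\big(\overline{b_{\beta_i}}\,b_{\beta_{i+1}}^T\big)\otimes
 (M_{f_i}T_{\tau_i})^*M_{f_{i+1}}T_{\tau_{i+1}} .
\]
Then $H_{\Theta_i,\Theta_{i+1}}=g^*C_ig-\tr C_i$, and Wick's formula
\eqref{eq:wick} gives
\[
 \EE\tr H^{2p}=\sum_\pi\ \sum_{\Theta_1,\dots,\Theta_{2p}\in S}\
 \prod_{\text{cycles }(i_1\dots i_\ell)\text{ of }\pi}
 \tr(C_{i_1}\cdots C_{i_\ell}),
\]
where $\pi$ runs over the permutations of $\{1,\dots,2p\}$ without fixed
points.

The trace belonging to a cycle $I$ of length $\ell$ has modulus at most
$N_t^{1-\ell}$, and it vanishes unless
\begin{equation}\label{eq:cycle}
 \sum_{i\in I}(\Theta_{i+1}-\Theta_i)=0\qquad\text{in the group }\cG .
\end{equation}
Indeed, the $b_\beta$ are orthonormal, so the first tensor factor forces
$\beta_{i+1}=\beta_{\pi(i)}$ for all $i\in I$. The second factor is a
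unimodular multiple of $M_fT_\tau$, where $\tau$ and $f$ are the last two
components of the sum in \eqref{eq:cycle}. Its trace is zero unless
$\tau=f=0$.

Suppose that $\pi$ has $m$ cycles, so $m\le p$. If a cycle does not contain
$2p$ and has largest element $i$, then \eqref{eq:cycle} determines
$\Theta_{i+1}$ from $\Theta_1,\dots,\Theta_i$. There are $m-1$ such cycles.
Thus at most $|S|^{2p-m+1}$ tuples contribute, each by at most $N_t^{m-2p}$,
and
\[
 \EE\tr H^{2p}\le(2p)!\,|S|\,(k/N_t)^p .
\]
With $\gamma=\frac12\sqrt{N_t/k}$ it follows that
\[
 \EE\, e^{\gamma\|H\|}\le2\,\EE\tr\cosh(\gamma H)
 \le2|S|\sum_{p\ge0}4^{-p}\le3|S| .
\]
Markov's inequality completes the proof. \qed

\section*{Appendix}
\appendix

\section{The RIP for Rademacher and Steinhaus signals}\label{app:signs}

Let $g$ now be a Rademacher or Steinhaus vector. In Section~\ref{sec:rip} the
distribution of $g$ was used only to bound the probability of
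\eqref{eq:event}. Here we use the Hanson--Wright inequality for a single
quadratic form \cite[Thm.~1.1]{RVHW}: there is an absolute constant $c_0>0$
such that, for a Rademacher vector $g$, a real symmetric matrix $M$ and $y>0$,
\[
 \PP\big(g^*Mg-\tr M>y\big)
 \le2\exp\big(-c_0\min\{y^2/\|M\|_F^2,\ y/\|M\|\}\big).
\]
The same bound holds for Hermitian $M$ and for both types of $g$. To see this,
multiply the entries of $g$ by independent signs, condition on
$\Omega=\operatorname{diag}(g)$, and apply the real case to the entrywise real
part of $\Omega^*M\Omega$.

In the proof of Lemma~\ref{lem:key}, let $M$ arise from $B$ by keeping the
eigenvectors and replacing $\lambda_i(B)$ with the point $m_i$ of
$[-2\kappa,2\kappa]$ nearest to $\lambda_i(D)$. By \eqref{eq:three}, and since
$y+y^2/(8\kappa)\ge-2\kappa$ for all real $y$,
\[
 \lambda_i(B)\le m_i\le\lambda_i(D)+\lambda_i(D)^2/(8\kappa).
\]
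Hence $B\preceq M$ and $\tr M\le\tr D+\alpha/2$, while $\|M\|\le2\kappa$ and
$\|M\|_F\le2u$. So \eqref{eq:event} implies $g^*Mg-\tr M>\alpha/2$. As
$\alpha\ge t$ and $\alpha/\kappa\ge t^2/u^2$, this has probability at most
$2\exp(-c_0t^2/(16u^2))$. The rest of Section~\ref{sec:rip} applies once the
$t_j$ are enlarged by a constant factor.

\section{Two facts about Gaussian vectors}

If $\xi$ is a real standard Gaussian vector and $\psi$ is a real-valued
$\Lambda$-Lipschitz function, then \cite[Sec.~8.5]{FR}
\begin{equation}\label{eq:conc}
 \PP\big(|\psi(\xi)-\EE\psi(\xi)|>t\big)\le2e^{-t^2/(2\Lambda^2)},\qquad t>0 .
\end{equation}

For a standard complex Gaussian vector $g$, Wick's formula \cite{Ja} says that
$\EE\prod_{i=1}^n\overline{g_{j_i}}g_{k_i}$ is the number of permutations $\pi$
of $\{1,\dots,n\}$ with $k_i=j_{\pi(i)}$ for all $i$. Summing against the
entries of square matrices $C_1,\dots,C_n$ expresses $\EE\prod_ig^*C_ig$ as a
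sum over all $\pi$ of products of traces, one for each cycle. Centering the
factors multiplies the term of $\pi$ by
$\sum_{I\subset\mathrm{Fix}(\pi)}(-1)^{|I|}$, which is zero if $\pi$ has a
fixed point. Therefore
\begin{equation}\label{eq:wick}
 \EE\prod_{i=1}^n\big(g^*C_ig-\tr C_i\big)
 =\sum_{\pi:\ \mathrm{Fix}(\pi)=\emptyset}\
 \prod_{\text{cycles }(i_1\dots i_\ell)\text{ of }\pi}
 \tr(C_{i_1}\cdots C_{i_\ell}).
\end{equation}

\end{document}
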